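\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{claimstyle}{}{}{\normalfont}{}{\itshape}{.}{ }{\thmnote{#3}}
\theoremstyle{claimstyle}
\newtheorem*{varclaim}{}
\newenvironment{claim}[1][Claim]{\begin{varclaim}[#1]}{\end{varclaim}}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\C}}
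\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\overline{D}}
\newcommand{\classB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Counting the components of the escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be any transcendental entire function. We show that the escaping set $I(f)$
either is connected or has uncountably many unbounded connected components. This
proves a conjecture of Rippon and Stallard, who first raised the question in 2011.
We also settle the two companion conjectures. The one for the closed core $A_R(f)$
of the fast escaping set is true. The one for the fast escaping set $A(f)$ itself
is false, even in the Eremenko--Lyubich class. Finally, we answer a question from
the survey of Bergweiler and Rempe by constructing a function for which $A_R(f)$
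is connected, but is not a spider's web.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a transcendental entire function, $f^n$ is its $n$-th iterate
and $J(f)$ is its Julia set; see~\cite{Ber} for background. Our subject is the
\emph{escaping set}
\[ I(f):=\{z\in\C\colon f^n(z)\to\infty\}, \]
whose systematic study goes back to Eremenko~\cite{Ere}.

Write $M(r):=\max_{|z|\le r}|f(z)|$, and call $R>0$ \emph{admissible} if $M(r)>r$
for all $r\ge R$. For such $R$, set
\[ A_R(f):=\{z\colon |f^n(z)|\ge M^n(R)\text{ for all }n\ge0\}
   \quad\text{and}\quad A(f):=\bigcup_{n\ge0}f^{-n}(A_R(f)). \]
The second of these sets does not depend on $R$; it is the \emph{fast escaping
set} of Bergweiler and Hinkkanen~\cite{BH,RS12}.

In the classical examples, such as $z\mapsto\sin(z)/2$, all three sets have
uncountably many connected components. In many other cases they are connected,
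often because they have the following structure.

\begin{defn}[{\cite[Definition~1.2]{RS12}}]
A connected set $E\subset\C$ is a \emph{spider's web} if the plane is an
increasing union of bounded simply connected domains whose boundaries lie in $E$.
\end{defn}

Rippon and Stallard~\cite{RS12} found large classes of functions for which
$A_R(f)$, and with it $A(f)$ and $I(f)$, is a spider's web. This never happens
for $A_R(f)$ in the \emph{Eremenko--Lyubich class} $\classB$ of functions whose
critical and finite asymptotic values form a bounded set. Nonetheless, Rempe
proved that $I(\exp)$ is connected~\cite{Rem10}, and more recently that
$A(\cosh)$ and $I(\cosh)$ are spiders' webs~\cite{Rem24}. In these two examples,
uncountably many curves to infinity are joined into a single component by other
escaping points.

Can this joining stop halfway, leaving more than one component but only countably
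many? For the Julia set it cannot, by a theorem of Baker and
Dom\'inguez~\cite[Theorem~B]{BD00}, whose proof relies on $J(f)$ being closed.
Rippon and Stallard showed that $I(f)$ and $A(f)$ have either one or infinitely
many components, and asked whether ``infinitely'' can be replaced by
``uncountably''~\cite[\S5]{RS11}. They later showed that a disconnected escaping
set has infinitely many \emph{unbounded} components~\cite{RS18}. (Bounded
components can occur~\cite{MRW}.) In~\cite{RS19} they conjectured that each of
$I(f)$, $A(f)$ and $A_R(f)$ is either connected or has uncountably many
components. There they proved that, if $I(f)$ is disconnected, then
$I(f)\setminus D$ has uncountably many components for every disc $D$ that meets
$J(f)$. The problem is listed as open in the survey~\cite[\S7]{BR}. We solve it
for all three sets.

\begin{thm}[Components of the escaping set]\label{thm:main}
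Let $f$ be a transcendental entire function. Then either $I(f)$ is connected, or
$I(f)$ has continuum many unbounded connected components.
\end{thm}

\begin{thm}[Components of $A_R(f)$]\label{thm:AR}
Let $f$ be a transcendental entire function. Then either $A_R(f)$ is connected
for every admissible $R$, or it has continuum many connected components for every
admissible $R$.
\end{thm}

The set $A(f)$ lies between these two, but for it the conjecture fails.

\begin{thm}[A fast escaping set with countably many components]\label{thm:countable}
For all sufficiently small $\eps>0$, the function
\[ f(z):=\cosh(e^z)+\eps^2e^{-2z}+\eps^5e^{-4z}-\eps^8e^{-6z} \]
belongs to $\classB$, and the set of connected components of $A(f)$ is countably
infinite.
\end{thm}

One might expect the connected case of Theorem~\ref{thm:AR} to be exactly the
case of a spider's web. This is not so.

\begin{thm}[Connected, but not a spider's web]\label{thm:nonweb}
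There is a transcendental entire function $f$ such that, for every admissible
$R$, the set $A_R(f)$ is connected but is not a spider's web.
\end{thm}

Whether such a function exists is asked after Theorem~7.60 of~\cite{BR}. (A
preprint version of~\cite{RS19} asserts that, unless $A_R(f)$ is a spider's web,
it has uncountably many components for a dense set of $R$. The survey states
this result with connected $F_\sigma$ sets in place of components, and lists the
stronger form as open. By Theorem~\ref{thm:nonweb}, the stronger form is false.
Our proofs use no result from~\cite{RS19}.)

Let us outline the proof of Theorem~\ref{thm:main}. Suppose that $I(f)$ splits
into two relatively open pieces. It is easy to find orbits that visit
neighbourhoods of these pieces in any prescribed order. This is how Osborne,
Rippon and Stallard treat the set of unbounded orbits~\cite[Theorem~4.6]{ORS}.
However, such orbits keep returning to a bounded set. To make them escape, we need
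to separate points whose \emph{whole orbits} stay near infinity. It is not enough
that both pieces are unbounded, as $f$ might be bounded on one of them.

The key step, Proposition~\ref{prop:persist}, shows that a separation of $I(f)$
separates points of $A_R(f)$ for \emph{every} $R$. If not, one piece misses some
$A_R(f)$. By a length--area argument, we find a short arc near this piece whose
two ends are folded onto each other by an iterate of $f$. We attach an unbounded
connected subset of the piece at either end. The folding forces points of
$A_R(f)$ to lie on both sides of the resulting set, which gives a contradiction.
The proof is completed by repeatedly truncating and pulling back unbounded
connected sets, a device also used in~\cite{RS19}. The same folded arcs yield
Theorem~\ref{thm:AR}.

\section{Unbounded continua and fast escaping points}

We denote open and closed discs by $D(a,r)$ and $\cD(a,r)$, and the unit disc by
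$\DD$. Closures and boundaries are taken in $\C$. An \emph{unbounded continuum}
is a closed, connected and unbounded subset of $\C$. We use standard plane
topology~\cite{New}, including the unicoherence of the plane: \emph{if a domain
has connected complement in $\C$, then its boundary is connected.}

\begin{lem}[Unbounded continua]\label{lem:continua}\mbox{}
\begin{enumerate}[(a)]
\item\label{item:truncate} An unbounded continuum $C$ that meets $\cD(0,S)$
contains an unbounded continuum that meets $\partial D(0,S)$ but not $D(0,S)$.
We call the latter a \emph{truncation} of $C$ at $S$.
\item\label{item:pullback} If $C$ is an unbounded continuum and $g$ is a
non-constant entire function, then every component of $g^{-1}(C)$ is an unbounded
continuum.
\item\label{item:limit} If unbounded continua $C_m$ all meet a fixed bounded set,
then there is an unbounded continuum each of whose points is a limit of points
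$z_k\in C_{m_k}$ with $m_k\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
A Hausdorff limit of continua in $\Ch$ is a continuum. If it contains $\infty$,
then each component of its finite part is an unbounded continuum, by the boundary
bumping theorem. This proves~\ref{item:limit}. It also
proves~\ref{item:truncate}, when applied to continua in $C\cap\{S\le|z|\le m\}$
that join the two boundary circles.

A bounded component of $g^{-1}(C)$ would lie in a compact and relatively open
subset of $g^{-1}(C)$. The image of this subset would be compact and relatively
open in $C$, which is impossible.
\end{proof}

\begin{thm}[Heins~\cite{Hei}; see also Herring~\cite{Her}]\label{thm:heins}
Let $g$ be a non-constant entire function, $U\subset\C$ a domain and $U'$ a
component of $g^{-1}(U)$. Then $U\setminus g(U')$ contains at most one point.
\end{thm}

If $|f^n(z)|\ge M^n(R)$, then $|f^j(z)|\ge M^j(R)$ for $0\le j\le n$, because $M$
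is strictly increasing. Consequently
\begin{equation}\label{eqn:levels}
 f^{-n}\bigl(A_{M^n(R)}(f)\bigr)=A_R(f).
\end{equation}
The closed sets $A_R(f)$ decrease as $R$ increases. The following facts can be
found in~\cite{RS12}; see Theorems 1.1--1.4, 1.9(a), 2.2 and~2.3, and \S5 there.

\begin{prop}[Known properties of fast escaping points]\label{prop:known}\mbox{}
\begin{enumerate}[(a)]
\item $A(f)$ is completely invariant, and $A(f)\cap J(f)$ is dense in $J(f)$.
\item\label{item:unbounded} All components of $A_R(f)$ are unbounded. For large
$R$, the set $A_R(f)$ meets $\cD(0,2R)$. Moreover, $M(2R)/M(R)\to\infty$ as
$R\to\infty$.
\item\label{item:web} If $\C\setminus A_R(f)$ has a bounded component, or if $f$
has a multiply connected Fatou component, then $A_R(f)$ and $I(f)$ are spiders'
webs.
\item\label{item:julia} If $f$ has no multiply connected Fatou component, then
$\partial A_R(f)\subset J(f)$, and all components of $A_R(f)\cap J(f)$ are
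unbounded.
\end{enumerate}
\end{prop}

In the situation of~\ref{item:julia},
Lemma~\ref{lem:continua}\ref{item:pullback} shows that every point of
$A(f)\cap J(f)$ lies on an unbounded continuum in $A(f)\cap J(f)$.

Let us say that a set \emph{encircles} $D(0,S)$ if it contains a circle that
surrounds $\cD(0,S)$. Such a set intersects every unbounded continuum that meets
$\cD(0,S)$. We obtain these circles from Bohr's theorem (see~\cite[Chapter~6]{Hay}),
a familiar tool in this area: there is a universal $c_0>0$ such that, if $g$ is
non-constant and holomorphic on $D(p,2s)$, then its image contains a circle with
centre $g(p)$ and radius at least $c_0\max_{|z-p|=s}|g(z)-g(p)|$.

\begin{lem}[Encircling large discs]\label{lem:encircle}
Let $L\ge1$.
\begin{enumerate}[(a)]
\item\label{item:periodic} Let $p$ be a repelling periodic point of $f$, let
$r>0$, and let $\mu_n$ be the maximum of $|f^n|$ on $\cD(p,r)$. Then
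$\mu_n\to\infty$, and $f^n(D(p,4r))$ encircles $D(0,L\mu_n)$ for all large $n$.
\item\label{item:fast} If an open set $B$ meets $A_R(f)\cap J(f)$, then $f^n(B)$
encircles $D(0,LM^n(R))$ for all large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
The disc $D(p,r)$ meets $A(f)$, and $M(s)/s\to\infty$ as $s\to\infty$. Hence
$(\log\mu_n)/n\to\infty$. Put $m_n(s):=\max_{|z-p|=s}|f^n(z)-f^n(p)|$. The orbit
of $p$ is bounded, so $m_n(r)/\mu_n\to1$. Let $\lambda>1$ be a bound for $|f'|$
within distance $1$ of this orbit; then $m_n(\lambda^{-n})\le1$. For large $n$,
Hadamard's three circles theorem gives
\[ \frac{\log m_n(2r)-\log m_n(r)}{\log2}\ge\frac{\log m_n(r)}{\log(r\lambda^n)}. \]
The right-hand side tends to infinity. So $m_n(2r)/\mu_n\to\infty$,
and~\ref{item:periodic} follows from Bohr's theorem.

For~\ref{item:fast}, let $z\in B\cap A_R(f)\cap J(f)$. Repelling periodic points
are dense in $J(f)$, so we can choose $p$ and $r$ with $z\in D(p,r)$ and
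$D(p,4r)\subset B$. Then $\mu_n\ge M^n(R)$.
\end{proof}

\section{Folded arcs}

This section involves no dynamics. For the rest of the paper, we fix
$K:=\exp(40\pi^2)$.

\begin{prop}[Folded arcs]\label{prop:fold}
Let $\Omega\subsetneq\C$ be an unbounded simply connected domain that contains
$D(0,S)$. Let $g$ be an entire function such that
\[ |g|\le S/K\ \text{ on }D(p,r),\qquad\text{but}\qquad g(\cD(p,8r))\not\subset\Omega. \]
Then there is an arc $c\subset\cD(p,Kr)$, with endpoints
$x_0,x_1\in g^{-1}(\partial\Omega)$, that has the following properties.
\begin{enumerate}[(a)]
\item\label{item:sides} Let $Q_0,Q_1\subset g^{-1}(\C\setminus\Omega)$ be
unbounded continua with $x_i\in Q_i$, and let $Y\subset\Omega$ be unbounded. Then
$g^{-1}(Y)$ meets at least two components of $\C\setminus(Q_0\cup c\cup Q_1)$.
\item\label{item:ends} If $\Omega$ contains an unbounded continuum, then $x_0$
and $x_1$ lie in different components of some open set containing
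$g^{-1}(\C\setminus\Omega)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $p=0$ and $r=1$. Let $\phi\colon\Omega\to\DD$ be a conformal
isomorphism with $\phi(0)=0$, and define $h:=\phi\circ g$ on $g^{-1}(\Omega)$. By
the Schwarz lemma, $|h|\le1/K$ on $\DD$. Let $G$ be the component of
$g^{-1}(\Omega)\cap D(0,17)$ that contains $\DD$, and let $n(\zeta)<\infty$ be the
number of solutions of $h(z)=\zeta$ in $G$. Set
\[ L:=\log K=40\pi^2\qquad\text{and}\qquad\Lambda:=\log(K/17)>36\pi^2. \]

\begin{claim}[Claim 1]
There is $t\in(1/K,1)$ with $\int_0^{2\pi}n(te^{i\theta})\,\dd\theta\ge L/(9\pi)$.
\end{claim}
\begin{subproof}
Each component of $\C\setminus\Omega$ is an unbounded continuum. By
Lemma~\ref{lem:continua}\ref{item:pullback}, there is an unbounded continuum
$Q\subset g^{-1}(\C\setminus\Omega)$ containing a point $q$ with $|q|=8$. For
$7<s<9$, the circle $\partial D(q,s)$ lies in $D(0,17)$ and meets both $\DD$ and
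$Q$. So it contains an arc in $G$ along which $|h|$ starts at a value at most
$1/K$ and tends to $1$. Writing $G':=\{z\in G\colon|h(z)|>1/K\}$, we obtain
\[ L^2\le\Bigl(\int_{G'\cap\partial D(q,s)}|h'/h|\,|\dd z|\Bigr)^2
   \le18\pi\int_{G'\cap\partial D(q,s)}|h'/h|^2\,|\dd z|. \]
Integration over $s$ and a change of variable give
\[ \frac{L^2}{9\pi}\le\iint_{G'}|h'/h|^2\,\dd x\,\dd y
   =\int_{1/K}^1\int_0^{2\pi}n(te^{i\theta})\,\dd\theta\,\frac{\dd t}{t}. \]
The claim follows, since $\int_{1/K}^1\dd t/t=L$.
\end{subproof}

Call $\theta$ \emph{good} if the segment $[t,1)e^{i\theta}$ contains no critical
value of $h$, and $\phi^{-1}$ has a finite radial limit at $e^{i\theta}$. Almost
every $\theta$ is good.

\begin{claim}[Claim 2]
For some good $\theta$, the segment $[t,1)e^{i\theta}$ has two different lifts
$\beta_0,\beta_1$ under $h$ that start in $G$ and stay in $D(0,K)$.
\end{claim}
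\begin{subproof}
Let $\theta$ be good. Lift the segment, starting from each of the
$n(te^{i\theta})$ preimages of $te^{i\theta}$ in $G$. These lifts are pairwise
disjoint, and each can be continued for as long as it stays bounded. Let
$N(\theta)$ be the number of those that reach $\partial D(0,K)$. Define
\[ a(\zeta):=\sum_{h(z)=\zeta,\ 17<|z|<K}\Bigl|\frac{h(z)}{zh'(z)}\Bigr|^2. \]
A lift that crosses the annulus $\{17<|z|<K\}$ has length at least $\Lambda$
there, in the metric $|\dd z|/|z|$. We apply the Cauchy--Schwarz inequality to
each such lift and sum, obtaining
\[ \Lambda^2N(\theta)\le L\int_t^1a(ue^{i\theta})\,\frac{\dd u}{u}. \]
By a change of variable,
$\int_0^{2\pi}\int_t^1a(ue^{i\theta})\,\frac{\dd u}{u}\,\dd\theta$ is at most the
area of the annulus in this metric, which is $2\pi\Lambda$. If the claim were
false, then $n(te^{i\theta})\le1+N(\theta)$ for all good $\theta$, and hence
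\[ \int_0^{2\pi}n(te^{i\theta})\,\dd\theta\le2\pi+\frac{2\pi L}{\Lambda}
   <2\pi+\frac{L}{18\pi}<\frac{L}{9\pi}. \]
This contradicts Claim~1.
\end{subproof}

Let $y\in\partial\Omega$ be the radial limit of $\phi^{-1}$ at $e^{i\theta}$. The
limit set of the bounded curve $\beta_i$ is a connected subset of $g^{-1}(y)$, and
hence is a single point $x_i$. Choose a compact arc $\alpha\subset G$ that joins
$\beta_0$ to $\beta_1$ and meets them only at its endpoints. Let $c$ be the union
of $\alpha$, the parts of $\beta_0$ and $\beta_1$ beyond $\alpha$, and the points
$x_0$ and $x_1$. So $c$ is an arc, or a Jordan curve if $x_0=x_1$.

Choose $t'<1$ such that $|h|<t'$ on $\alpha$, and define
\[ U:=\phi^{-1}\bigl(\{t'<|\zeta|<1\}\setminus[0,1)e^{i\theta}\bigr). \]
The set $U$ is \emph{connected}; this is what we gain from both ends of $c$ lying
over the same radius. Moreover, $\Omega\setminus U$ is bounded and
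$g(c)\cap U=\emptyset$. Fix $b\in\beta_0$ with $|h(b)|>t'$. Then $b\in c$, and
$g^{-1}(U)$ is dense in a neighbourhood of $b$. We note the following.
\begin{enumerate}
\item[($*$)] If $H$ is a domain with $b\in\partial H$ and
$g(\partial H)\cap U=\emptyset$, then $g(H)$ contains all but at most one point of
$U$. In particular, $H$ is unbounded.
\end{enumerate}
Indeed, $H$ meets $g^{-1}(U)$, and therefore contains a component of this set. So
Theorem~\ref{thm:heins} applies. By~($*$), $c$ is not a Jordan curve, and hence it
is an arc.

To prove~\ref{item:sides}, observe that $Q_0\cup Q_1\cup\{\infty\}$ is connected.
So the component of $\C\setminus(Q_0\cup Q_1)$ containing $c\setminus\{x_0,x_1\}$
is simply connected, and $c$ is a crosscut of it. The crosscut divides it into two
components of $\C\setminus(Q_0\cup c\cup Q_1)$, each of which has $b$ on its
boundary. As $Y\cap U$ is infinite, both meet $g^{-1}(Y)$ by~($*$).

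To prove~\ref{item:ends}, truncate the given continuum to obtain an unbounded
continuum $\Gamma\subset U$. Let $P$ be the preimage under $\phi$ of a small disc
centred at $h(b)$. Join the two components of $P\cap U$ to $\Gamma$ by arcs in
$U$. The union of $\Gamma$ and these arcs has a connected open neighbourhood whose
closure lies in $U$. Let $U_1$ be the union of this neighbourhood and $P\cap U$.
Then $U_1\subset U$ is an unbounded domain, $\overline{U_1}\subset\Omega$, and
$g^{-1}(U_1)$ is dense near $b$. Hence~($*$) holds also with $U_1$ in place of $U$.

The open set $V:=\C\setminus g^{-1}(\overline{U_1})$ contains
$g^{-1}(\C\setminus\Omega)$, but not $b$. If an arc $\tau\subset V$ joined $x_0$
to $x_1$, then $c\cup\tau$ would contain a Jordan curve through $b$. Its interior
would contradict~($*$) for $U_1$.
\end{proof}

\section{Proof of the main theorem}

\begin{prop}[Separation persists at every speed]\label{prop:persist}
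Suppose that $f$ has no multiply connected Fatou component. Let
$V\supset A(f)\cap J(f)$ be an open set, at least two of whose components meet
$J(f)$. Then, for every admissible $R$, at least two components of $V$ meet
$A_R(f)\cap J(f)$.
\end{prop}
\begin{proof}
Suppose instead that the unbounded set $A_R(f)\cap J(f)$ lies in a single
component $W_0$ of $V$. Let $W_1$ be another component that meets $J(f)$. Then
$W_1$ meets $A(f)\cap J(f)$, and so contains an unbounded continuum
$C\subset A(f)\cap J(f)$. It also contains a disc $\cD(p,Kr)$ centred at a
repelling periodic point.

We apply Lemma~\ref{lem:encircle}\ref{item:periodic} with $L=K$. Fix $n$ so large
that, with $g:=f^n$ and $S:=K\mu_n$, the set $g(D(p,4r))$ encircles $D(0,S)$, and
$D(0,S)$ meets both $C$ and $W_0$. Let $C'$ be a truncation of $C$ at $S$, and let
$\Omega$ be the component of $\C\setminus C'$ containing $D(0,S)$. This domain is
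simply connected. Since $C'\subset W_1$, it contains $W_0$, and so it is
unbounded. As $g(D(p,4r))$ meets $C'$, Proposition~\ref{prop:fold} provides an arc
$c\subset W_1$ with endpoints $x_0,x_1\in g^{-1}(C')$.

Let $Q_i$ be the component of $g^{-1}(C')$ containing $x_i$. This is an unbounded
continuum in $A(f)\cap J(f)\subset V$. Hence
\[ Q_0\cup c\cup Q_1\subset W_1. \]
The set $Y:=A_{M^n(R)}(f)\cap J(f)$ is unbounded, and
$Y\subset W_0\subset\Omega$. By~\eqref{eqn:levels}, we have
$g^{-1}(Y)=A_R(f)\cap J(f)\subset W_0$. According to
Proposition~\ref{prop:fold}\ref{item:sides}, the set $Q_0\cup c\cup Q_1$ thus
separates two points of $W_0$. This is impossible, since $W_0$ is connected and
disjoint from $W_1$.
\end{proof}

We can now construct the components. The construction applies to other invariant
sets as well.

\begin{thm}[Uncountably many components]\label{thm:general}
Suppose that $f$ has no multiply connected Fatou component, and that $X\subset\C$
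satisfies $I(f)\cap J(f)\subset X$ and $f(X)\subset X$. Suppose also that $X$ is
the union of two disjoint relatively open sets, both of which meet $J(f)$. Then
$X$ has continuum many components that contain an unbounded continuum on which
$f^n\to\infty$ uniformly.
\end{thm}
\begin{proof}
The two parts of $X$ have disjoint open neighbourhoods in $\C$; let $V$ be their
union. Fix admissible radii $R_k\to\infty$, $k\ge0$. By
Proposition~\ref{prop:persist}, there are different components $W^k_0$ and $W^k_1$
of $V$, and discs $B^k_i\subset W^k_i$ that meet $A_{R_k}(f)\cap J(f)$. Using
Lemma~\ref{lem:encircle}\ref{item:fast}, choose $n_k\ge1$ such that, with
$S_k:=M^{n_k}(R_k)$,
\[ f^{n_k}(B^k_i)\text{ encircles }D(0,S_k)\quad\text{and}\quad
   B^{k+1}_i\subset D(0,S_k)\qquad(i=0,1). \]

\begin{claim}
Let $C\subset A(f)\cap J(f)$ be an unbounded continuum that meets $D(0,S_k)$, and
let $i\in\{0,1\}$. Then there is an unbounded continuum
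$C'\subset A(f)\cap J(f)\cap W^k_i$ that meets $B^k_i$, such that
$f^{n_k}(C')\subset C$ and $|f^j|\ge R_k$ on $C'$ for $0\le j\le n_k$.
\end{claim}
\begin{subproof}
Let $C^*$ be a truncation of $C$ at $S_k$. Then $C^*$ meets $f^{n_k}(B^k_i)$. Let
$C'$ be a component of $f^{-n_k}(C^*)$ that meets $B^k_i$. It is an unbounded
continuum in $A(f)\cap J(f)\subset V$, and hence lies in $W^k_i$. The final
estimate holds because $|f^{n_k}|\ge M^{n_k}(R_k)$ on $C'$.
\end{subproof}

Set $t_0:=0$ and $t_{k+1}:=t_k+n_k$. Let $s=(s_k)_{k\ge0}$ be a sequence of zeros
and ones, and let $m\ge1$. Begin with an unbounded continuum in $A(f)\cap J(f)$
that meets $B^m_0$, and apply the claim for $k=m-1,\dots,0$ in turn, with $i=s_k$.
We obtain an unbounded continuum $C_{s,m}\subset J(f)$ that meets $B^0_{s_0}$, and
whose points satisfy
\begin{equation}\label{eqn:itinerary}
 f^{t_k}(z)\in\overline{W^k_{s_k}}\qquad\text{and}\qquad
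 |f^j(z)|\ge R_k\quad(t_k\le j\le t_{k+1})
\end{equation}
for $k<m$. These are closed conditions. By
Lemma~\ref{lem:continua}\ref{item:limit}, there is an unbounded continuum
$C_s\subset J(f)$ on which~\eqref{eqn:itinerary} holds for all $k$. So
$f^n\to\infty$ uniformly on $C_s$, and $C_s\subset X$.

Let $X_s$ be the component of $X$ containing $C_s$. Then $f^{t_k}(X_s)$ is a
connected subset of $V$ that meets $\overline{W^k_{s_k}}\cap V=W^k_{s_k}$. Hence
it lies in $W^k_{s_k}$. So $X_s$ determines $s$, which proves the theorem.
\end{proof}

It remains to consider a splitting of $I(f)$ in which one part misses the Julia
set. Here we follow the proof of~\cite[Theorem~1.2]{RS18}. We use two results of
Rippon and Stallard. They state that $\partial U\setminus I(f)$ has harmonic
measure zero in $U$ if $U$ is a wandering domain in
$I(f)$~\cite[Theorem~1.1]{RS11}, and also if $U$ is a Baker domain (a periodic
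Fatou component in $I(f)$) with connected boundary~\cite[Corollary~1.1]{RS18}. The
second result relies on work of Baker and Dom\'inguez~\cite{BD99}.

\begin{lem}[Escaping Fatou components]\label{lem:fatou}
Suppose that $f$ has no multiply connected Fatou component. If $U\subset I(f)$ is
a Fatou component and $\C\setminus U$ is connected, then $\partial U$ meets $I(f)$.
\end{lem}
\begin{proof}
We may assume that $U$ is not wandering. Then some iterate $f^m$ maps $U$ into a
Baker domain $U'$, and $\partial U$ into $\partial U'$. By the subordination
principle~\cite[Theorem~4.3.8]{Ran}, any Borel subset of $\partial U'$ containing
$f^m(\partial U)$ has full harmonic measure in $U'$. As $U'$ is simply connected,
non-empty relatively open subsets of $\partial U'$ have positive harmonic measure.
So $f^m(\partial U)$ is dense in $\partial U'$. By unicoherence $\partial U$ is
connected, and hence so is $\partial U'$. Therefore $\partial U'\setminus I(f)$
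has harmonic measure zero, and cannot contain $f^m(\partial U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $I(f)$ is the union of disjoint, non-empty and relatively open sets
$X_0$ and $X_1$. By Proposition~\ref{prop:known}\ref{item:web}, there is no
multiply connected Fatou component. If both $X_0$ and $X_1$ meet $J(f)$, then
Theorem~\ref{thm:general} applies to $X=I(f)$.

Otherwise, say $X_1\cap J(f)=\emptyset$. Let $U$ be a Fatou component that meets
$X_1$. By normality $U\subset I(f)$, and so $U\subset X_1$. Since $X_1$ is closed
in $I(f)$, we have $\partial U\cap I(f)=\emptyset$. By Lemma~\ref{lem:fatou},
$\C\setminus U$ is the union of disjoint non-empty closed sets $Z_0$ and $Z_1$.
Each of them meets $\partial U$, as $\C$ is connected. So $Z_i\cap J(f)$ is
non-empty and relatively open in $J(f)$, and hence meets $I(f)$. Thus
\[ I(f)\cap Z_0\qquad\text{and}\qquad I(f)\cap(Z_1\cup\overline U) \]
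partition $I(f)$ into relatively closed sets that both meet $J(f)$. Again
Theorem~\ref{thm:general} applies.
\end{proof}

\section{The sets $A_R(f)$}

For admissible $R$, let $\Omega_R$ be the component of $\C\setminus A_R(f)$ that
contains $D(0,R)$. It is simply connected by
Proposition~\ref{prop:known}\ref{item:unbounded}, and it increases with $R$.
By~\eqref{eqn:levels}, it is a component of $f^{-n}(\Omega_{M^n(R)})$. So
Theorem~\ref{thm:heins} gives
\begin{equation}\label{eqn:onto}
 \#\bigl(\Omega_{M^n(R)}\setminus f^n(\Omega_R)\bigr)\le1.
\end{equation}
The following is a more precise version of Theorem~\ref{thm:AR}.

\begin{thm}[A trichotomy]\label{thm:trichotomy}
Exactly one of the following holds, and it is the same one for all admissible $R$.
\begin{enumerate}[(1)]
\item\label{case:web} $\Omega_R$ is bounded, and $A_R(f)$ is a spider's web.
\item\label{case:weak} $\Omega_R$ is unbounded but contains no unbounded
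continuum, and $A_R(f)$ is connected but is not a spider's web.
\item\label{case:many} $\Omega_R$ contains an unbounded continuum, and $A_R(f)$
has continuum many components.
\end{enumerate}
\end{thm}
\begin{proof}
By monotonicity, \eqref{eqn:onto} and
Lemma~\ref{lem:continua}\ref{item:pullback}, the three conditions on $\Omega_R$ do
not depend on $R$. By Proposition~\ref{prop:known}\ref{item:web} and the
definition, $A_R(f)$ is a spider's web if and only if $\Omega_R$ is bounded.

Suppose that $A_R(f)$ is disconnected. Then it meets two components $W_0$ and
$W_1$ of one of its open neighbourhoods, and both are unbounded. Let $H$ be the
component of $\C\setminus\overline{W_0}$ containing $W_1$. Its complement is
connected, so $\partial H$ is connected. Moreover, $\partial H\subset\partial W_0$
is disjoint from $A_R(f)$, and it is unbounded because it separates $W_0$ from
$W_1$. So $\partial H$ is an unbounded continuum in $\Omega_S$ for large $S$.

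It remains to assume that the domains $\Omega_R$ contain unbounded continua, and
to find continuum many components. By
Proposition~\ref{prop:known}\ref{item:web}, $f$ has no multiply connected Fatou
component. For large $\rho$, Proposition~\ref{prop:known}\ref{item:unbounded}
allows us to apply Proposition~\ref{prop:fold} with
\[ g=f,\quad S=M(\rho),\quad\Omega=\Omega_{M(\rho)},\quad p=0,\quad r=\rho/2. \]
We have $\partial\Omega\subset A_{M(\rho)}(f)\cap J(f)$ by
Proposition~\ref{prop:known}\ref{item:julia}. So the points $x_0$ and $x_1$ belong
to $A_\rho(f)\cap J(f)\cap D(0,K\rho)$. By
Proposition~\ref{prop:fold}\ref{item:ends}, $A_\rho(f)$ is covered by disjoint
open sets $V_0(\rho)\ni x_0$ and $V_1(\rho)\ni x_1$. Put
$B_i(\rho):=V_i(\rho)\cap D(0,K\rho)$.

Fix $\ell$ so large that this applies to all $\rho\ge\rho_0:=M^\ell(R)$. By
Lemma~\ref{lem:encircle}\ref{item:fast}, we can inductively choose
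$0=t_0<t_1<\dots$ such that, with $\rho_k:=M^{t_k}(\rho_0)$, both sets
$f^{t_{k+1}-t_k}(B_i(\rho_k))$ encircle $D(0,K\rho_{k+1})$. Let $C$ be a component
of $A_{\rho_{k+1}}(f)$ that meets this disc, and let $i\in\{0,1\}$. Since $C$ is
unbounded, \eqref{eqn:levels} shows that $f^{t_{k+1}-t_k}$ maps some component of
$A_{\rho_k}(f)$ meeting $B_i(\rho_k)$ into $C$. That component lies in
$V_i(\rho_k)$.

Let $s$ be a sequence of zeros and ones. By backward induction, the set
\[ \{z\in A_{\rho_0}(f)\cap\cD(0,K\rho_0)\colon
     f^{t_k}(z)\in V_{s_k}(\rho_k)\text{ for }k\le m\} \]
is non-empty for every $m$. These sets are nested, and they are compact because
$A_\rho(f)\cap V_i(\rho)$ is closed. So they have a common point $z_s$. Different
sequences give points in different components of $A_{\rho_0}(f)$. Each of these
components is an infinite set, and so contains a value of $f^\ell$. Hence
$A_R(f)=f^{-\ell}(A_{\rho_0}(f))$ also has continuum many components.
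\end{proof}

We now show that case~\ref{case:weak} occurs. We use successive polynomial
approximation, as introduced into the subject by Eremenko and
Lyubich~\cite{EL}; compare also the fast escaping wandering domains
in~\cite{MRW}. The idea is to place tightly wound spirals in the fast escaping
set. Their preimages give loops that lie in $A_R(f)$, except for a gap inside a
fixed disc.

\begin{proof}[Proof of Theorem~\ref{thm:nonweb}]
We construct radii $r_j$ and polynomials $f_j$, and write
$\Delta_j:=\cD(r_j+2,1)$. At the start of step $j$, we have $r_j$, $f_j$ and
finitely many \emph{requirements}, which hold for every entire function $f$ that
is sufficiently close to $f_j$ on $\cD(0,r_j)$. The step produces $r_{j+1}$,
$f_{j+1}$ and further requirements, with $f_{j+1}$ as close to $f_j$ on
$\cD(0,r_j)$ as we wish. If the errors decrease fast enough, then the $f_j$
converge locally uniformly to an entire function $f$ that satisfies all the
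requirements.

We begin with $r_0:=1$, $f_0:\equiv3$ and the requirement $|f(1)|>2$. In step $j$,
choose
\[ r_{j+1}>\max\{r_j+5,\ (r_j+1)^j,\ \max_{|z|\le r_j}|f_j(z)|\}. \]
By Mergelyan's theorem, we can choose a polynomial $f_{j+1}$ that approximates
$f_j$ on $\cD(0,r_j)$, and the constant $r_{j+1}+2$ on $\Delta_j$. We add the
requirements
\begin{equation}\label{eqn:basic}
 M(r_j)<r_{j+1}\qquad\text{and}\qquad f(\Delta_j)\subset\Delta_{j+1}.
\end{equation}
Each step also has one of the three additional features below. For $k=1,2,\dots$
in turn, we carry out $k$ line steps, one circle step and one spiral step.

\smallskip\noindent\emph{Line steps.}
Let these be the steps $j=a,\dots,a+k-1$. In each of them, we let $f_{j+1}$ also
approximate the constant $f_j(-r_j)$ on $[-r_{j+1},-r_j]$, and require that
$|f|<r_{a+1}$ on $[-r_{j+1},0]$. So finally
\begin{equation}\label{eqn:line}
 |f|<r_{a+1}\quad\text{on }[-r_{a+k},0].
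\end{equation}

\smallskip\noindent\emph{Circle step.}
We add a high power of $z/(r_j+4)$ to $f_{j+1}$. The change is arbitrarily small
on $\cD(0,r_j+3)$, and ensures that $|f_{j+1}|>r_{j+1}+1$ on
$\partial D(0,r_{j+1})$.

\smallskip\noindent\emph{Spiral step.}
The previous step was a circle step, so $|f_j|>r_j+1$ on $\partial D(0,r_j)$. Let
$g$ be the $j$-th iterate of $f_j$. By the earlier
requirements~\eqref{eqn:basic}, we have $|g|<r_j$ on $\cD(0,1)$, while
$|g(3)|\ge r_j+1$. Choose $\rho\in(r_j,r_j+1)$ such that $g$ has no critical value
of modulus $\rho$. The component $G$ of $\{|g|<\rho\}$ containing $0$ is a Jordan
domain, and $g\colon\partial G\to\partial D(0,\rho)$ is a covering of some degree
$d$. There is a point $x\in\partial G\cap(1,3)$.

We have $f_j^n(\overline G)\subset D(0,r_j)$ for $n=j-1,\dots,0$. Indeed, this set
is connected and contains $f_j^n(0)\in D(0,r_j)$. By induction its image lies in
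$D(0,r_j+1)$, so it misses $\partial D(0,r_j)$.

For small $\delta>0$, consider the spiral arc
\[ E:=\{g(x)(1+\delta u)e^{2\pi idu}\colon 0\le u\le1\}, \]
and close it up by the radial segment from $g(x)(1+\delta)$ to $g(x)$. The
resulting loop lies in a thin annulus around $\partial D(0,\rho)$, and winds $d$
times around the origin. So its lift under $g$, starting at $x$, is a closed curve
$\sigma_j$ close to $\partial G$. For small $\delta$, the curve $\sigma_j$ winds
once around $0$, the lift of the radial segment lies in $D(0,3)$, and
$f_j^n(\sigma_j)\subset D(0,r_j)$ for $0\le n<j$.

Choose a closed Jordan domain $E'\subset\{r_j<|z|<r_j+1\}$ whose interior contains
$E$. We let $f_{j+1}$ also approximate $r_{j+1}+2$ on $E'$, and require that
\begin{equation}\label{eqn:spiral}
 |f^j|>r_j\ \text{ on }\sigma_j\qquad\text{and}\qquad
 f^{j+1}(\sigma_j\setminus D(0,3))\subset\Delta_{j+1}.
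\end{equation}

\smallskip
In every step, the compact set on which we approximate has connected complement,
so the construction is possible. The limit function satisfies $M(1)>2$ and
$M(r_j+1)\ge r_{j+1}+1$ for all $j$. Hence it is transcendental, and every $R\ge1$
is admissible. By~\eqref{eqn:basic},
\[ M^n(1)\le r_n<M^n(2)\qquad(n\ge0). \]

By~\eqref{eqn:line}, the segment $[-r_{a+k},0]$ misses $A_{M^a(2)}(f)$, and so
lies in $\Omega_{M^a(2)}$. By~\eqref{eqn:onto}, there is $z\in\Omega_2$ with
$|f^a(z)|>r_{a+k-1}$. Then $|z|>r_{k-1}$ by~\eqref{eqn:basic}. As $k$ is
arbitrary, $\Omega_2$ is unbounded.

Suppose that $\Omega_1$ contains an unbounded continuum $\Gamma$. After
truncation, $\Gamma$ misses $D(0,3)$. By~\eqref{eqn:basic}
and~\eqref{eqn:spiral}, each $\sigma_j$ lies in $A_1(f)\cup D(0,3)$, and is
therefore disjoint from $\Gamma$. Join $\Gamma$ to $0$ by an arc
$\alpha\subset\Omega_1$. The open sets $\{|f^n|<M^n(1)\}$ increase with $n$ and
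cover $\alpha$. So $|f^j|<r_j$ on $\alpha$ for large $j$, and then $\sigma_j$ is
disjoint from $\alpha$ as well. But $\sigma_j$ winds around $0$, while
$\alpha\cup\Gamma$ is connected, is unbounded and contains $0$. This is a
contradiction. So $f$ falls under case~\ref{case:weak} of
Theorem~\ref{thm:trichotomy}.
\end{proof}

\section{A fast escaping set with countably many components}

Rempe notes in~\cite[\S4]{Rem24} that the iterated preimages of $\R$ form a dense
path-connected subset of $A(\cosh)$. Our example has a similar connected skeleton
on the right, where it grows doubly exponentially. On the left it grows only
exponentially, and this produces curves that disconnect $A(f)$. A fast escaping
orbit can visit the left only finitely often. So the repeated choices in the proof
of Theorem~\ref{thm:general} are not available.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Throughout, $\eps$ is sufficiently small. We have $f(z)=h(e^{2z})$, where
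\[ h(w):=\cosh\sqrt w+\eps^{-1}q(\eps^3/w)\qquad\text{and}\qquad q(u):=u+u^2-u^3. \]
The function $h$ is holomorphic on $\C^*=\C\setminus\{0\}$, is real on the real
axis, and has a pole at $0$. As $\eps\to0$,
\begin{equation}\label{eqn:scales}
 \frac{h(\eps u)-1}{\eps}\to\frac u2+\frac1u\qquad\text{and}\qquad
 \eps\,h(\eps^3/u)\to q(u),
\end{equation}
locally uniformly for $u\in\C^*$. The first limit has critical points
$\pm\sqrt2$. The second has a local maximum $q(1)=1$ and a local minimum
$q(-1/3)=-5/27$. By Hurwitz's theorem and symmetry, $h$ has four simple real
critical points, asymptotic to $\pm\sqrt2\,\eps$, $\eps^3$ and $-3\eps^3$. Call the
last one $w_*$. It is a local minimum of $h$ on $\R$, and
$v_*:=h(w_*)<-1/(6\eps)$. The other three critical values are positive.

By a \emph{half-plane} we shall mean the open upper or lower half-plane.

\begin{claim}[Claim 1]
All other critical points of $h$ lie in $(-\infty,-1)$, and $f\in\classB$. Under
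either $h$ or $f$, each component of the preimage of a half-plane $H$ is mapped
conformally onto $H$. The inverse branches extend continuously to $\overline H$.
For each such branch $\phi$ of $f^{-1}$, the set $\phi(\R)$ contains a critical
point of $f$.
\end{claim}
\begin{subproof}
Let $\Gamma_t$ be the Jordan curve obtained by squaring the boundary of the square
$\{|\re\zeta|,|\im\zeta|\le t\pi\}$. For integers $k\ge0$, we have
$|\sinh\sqrt w|\ge1$ on $\Gamma_{k+1/2}$. So the first term in
\[ w^4h'(w)=w^4\,\frac{\sinh\sqrt w}{2\sqrt w}-\eps^2w^2-2\eps^5w+3\eps^8 \]
dominates the rest there. By Rouch\'e's theorem, $h$ has $k+4$ critical points
inside $\Gamma_{k+1/2}$. The sign of $h'$ alternates at the points
$-(j+\frac12)^2\pi^2$, $0\le j\le k$. This accounts for $k$ critical points in
$(-\infty,-1)$, and we already know the other four. The values at these $k$ points
lie in $[-2,2]$. So the critical values of $h$, which are also those of $f$, form
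a bounded subset of $\R$ with minimum $v_*$.

Let $v\in\C$. If $k$ is a large integer with $(-1)^k\re v\le0$, then
$|\cosh\sqrt w-v|\ge1$ on $\Gamma_k$, and hence $|h-v|>1/2$ there. So every
component of $h^{-1}(D(v,1/2))$ is relatively compact in $\C^*$. It follows that
$f$ has no finite asymptotic value, so $f\in\classB$, and that $h$ is a covering
over each half-plane. It also follows that the cluster set of an inverse branch of
$h$ at $v\in\R$ is a connected subset of $h^{-1}(v)$, and hence a point. The
branches of $f^{-1}$ are obtained by taking logarithms.

If $\phi(\R)$ contained no critical point, then $\phi$ would continue analytically
across $\R$, and from there to the opposite half-plane. We would obtain an entire
function with $f\circ\phi=\operatorname{id}$. It would be injective, hence affine,
which is absurd.
\end{subproof}

We now define the skeleton. The quotient $\im h(\eps u)/(\eps\im u)$ is the
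divided difference of the first function in~\eqref{eqn:scales} at $u$ and
$\bar u$. So it is smooth across the real axis, and it converges in $C^1$ on
$\{1\le|u|\le2\}$ to $\frac12-|u|^{-2}$. Its zero set thus yields a Jordan curve
$\gamma\subset\{\eps<|w|<2\eps\}$ that meets each ray from the origin once, and on
which $h$ is real and close to $1$. Define
\[ T:=\{z\colon e^{2z}\in\gamma\cup(-\infty,-\eps]\cup[\eps,\infty)\}. \]
This set consists of a curve $\tilde\gamma\subset\{\re z<0\}$, which is a graph
over the imaginary axis, together with the horizontal half-lines
\[ \{z\colon\re z\ge\tfrac12\log\eps,\ \im z=k\pi/2\},\qquad k\in\mathbb Z, \]
all of which cross $\tilde\gamma$. So $T\cap\overline H$ is connected for both
half-planes $H$. Moreover,
\begin{equation}\label{eqn:skeleton}
 f(T)\subset[-2,\infty)\subset T.
\end{equation}
By Claim~1, every critical point of $f$ on or to the right of $\tilde\gamma$
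belongs to $T$.

\begin{claim}[Claim 2]
We have $T\subset A(f)$. If $z\in A(f)$, then $\re f^n(z)>0$ for all large $n$.
\end{claim}
\begin{subproof}
Write $E:=\exp$. For all sufficiently large $s$, the formula for $f$ gives
\begin{align*}
 |f(z)|&\le E^2(s)/7&&\text{if }|z|\le s/7,\\
 |f(z)|&\le E(s)/7&&\text{if }|z|\le s/7\text{ and }\re z\le0,\\
 f(x)&\ge2E^2(s)&&\text{if }x\ge2s.
\end{align*}
Hence $M^n(s/7)\le E^{2n}(s)\le f^n(x)\le M^n(x)$ for $x\ge2s$, and in particular
$[2s,\infty)\subset A(f)$. For $x\ge-2$ we have $f(x)>\cosh(e^x)>x+1$. Together
with~\eqref{eqn:skeleton}, this shows that $T\subset A(f)$.

Now let $z\in A(f)$. Choose a large $s\ge7|z|$, and then $\ell$ with
$f^\ell(z)\in A_{2s}(f)$. If $\re f^j(z)\le0$ for $k$ of the indices $j<n+\ell$,
then
\[ E^{2n}(s)\le M^n(2s)\le|f^{n+\ell}(z)|\le E^{2(n+\ell)-k}(s). \]
So $k\le2\ell$, independently of $n$.
\end{subproof}

\begin{claim}[Claim 3]
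$A(f)$ has infinitely many components.
\end{claim}
\begin{subproof}
For $x\le-1/(6\eps)$, we have $f(x)\le2-\eps^8e^{6|x|}/2<x$. By Claim~2, the
interval $(-\infty,v_*]$ is therefore disjoint from $A(f)$.

Since $w_*$ is a non-degenerate local minimum, Claim~1 provides a lift of this
interval under $h$ that starts at $w_*$ and enters the upper half-plane. The lift
cannot return to $\R$, as the first point of return would be a critical point with
value less than $v_*$. Nor can it meet $\gamma$. So it tends to the pole at $0$.
Together with its mirror image and $0$, it bounds a Jordan domain $P\subset\C^*$
that contains $(w_*,0)$. Note that $h(w)\to+\infty$ as $w\to0$ along this segment.

The preimage of $P$ under $z\mapsto e^{2z}$ has infinitely many components. Each
contains points with large positive images, and so meets $A(f)$. The boundary of
each is mapped into $(-\infty,v_*]$, and so misses $A(f)$.
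\end{subproof}

\begin{claim}[Claim 4]
$A(f)$ has only countably many components.
\end{claim}
\begin{subproof}
Consider the components of the locally connected sets $f^{-n}([0,\infty))$,
$n\ge0$. Consider also the images of the two sets $T\cap\overline H$ under finite
compositions of the branches of $f^{-1}$ from Claim~1. Together, these form a
countable family of connected subsets of $A(f)$. We show that the component of any
$z\in A(f)$ contains one of them.

Put $z_n:=f^n(z)$. If some $z_n$ is real, then $z_n\in[0,\infty)$ for large $n$ by
Claim~2, and we are done. Otherwise, let $H_n$ be the half-plane containing $z_n$,
and set $T_n:=T\cap\overline{H_n}$. Let $\phi_n$ be the branch of $f^{-1}$ on
$\overline{H_{n+1}}$ with $\phi_n(z_{n+1})=z_n$. The domain $\phi_n(H_{n+1})$ is
disjoint from $f^{-1}(\R)\supset\R\cup\tilde\gamma$. In particular, $\phi_n$ takes
values in $\overline{H_n}$. Define
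\[ X_n:=(\phi_0\circ\dots\circ\phi_{n-1})(T_n). \]

If $|h(w)|$ is large, then either $|w|$ is small or $|\re\sqrt w|$ is large. In
both cases $|wh'(w)|$ is large. So $|f'|\to\infty$ as $|f|\to\infty$. By Claim~2,
we can thus choose $N$ such that, for all $n\ge N$, we have $\re z_n>0$ and
$|\phi_n'|\le1/2$ on $D(z_{n+1},2)\cap H_{n+1}$.

Let $n\ge N$. Then $\phi_n(H_{n+1})$ lies to the right of $\tilde\gamma$, so the
critical point $c\in\phi_n(\R)$ given by Claim~1 belongs to $T_n$. We have
$c=\phi_n(f(c))$, and $f(c)\in T_{n+1}$ by~\eqref{eqn:skeleton}. Hence $X_n$ meets
$X_{n+1}$. It follows that $X:=\bigcup_{n\ge N}X_n$ is a connected subset of
$A(f)$.

Furthermore, $z_n$ is joined to $T_n$ by a vertical segment in $H_n$ of length at
most $\pi/2$. We apply $\phi_{n-1},\dots,\phi_N$ to this segment in turn, and
obtain a curve of length at most $2^{N-n}\pi/2$ that starts at $z_N$. By the
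continuity of $\phi_0\circ\dots\circ\phi_{N-1}$, the distance from $z$ to $X_n$
tends to zero. So $X\cup\{z\}$ is connected, and the component of $z$ contains
$X_N$.
\end{subproof}

Claims~1, 3 and~4 prove the theorem.
\end{proof}

\section{Further remarks and questions}

Theorem~\ref{thm:general} applies also to $X=I(f)\cap J(f)$. So, if $f$ has no
multiply connected Fatou component, then this set is either connected or has
continuum many unbounded components.

The continua in that theorem escape uniformly, but the proof gives no lower bound
on their rate of escape. Theorem~\ref{thm:countable} shows that some loss of speed
is unavoidable: the hypothesis $I(f)\cap J(f)\subset X$ cannot be weakened to
$A(f)\cap J(f)\subset X$. The example depends on two very different rates of
growth, and has infinite order.

\begin{question}
Let $f$ have finite order. If $A(f)$ is disconnected, must it have uncountably
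many components?
\end{question}

If $f$ is bounded on a curve to infinity, then that curve lies in $\Omega_R$ for
large $R$, and we are in case~\ref{case:many} of Theorem~\ref{thm:trichotomy}.
This covers all $f\in\classB$. On the other hand, our construction for
case~\ref{case:weak} gives no control over the growth of $f$.

\begin{question}
Is there a function of finite order for which $A_R(f)$ is connected, but is not a
spider's web?
\end{question}

Finally, Rippon and Stallard ask whether every Baker domain has an escaping
boundary point~\cite{RS18}. Our proof of Theorem~\ref{thm:main} avoids this
question and does not answer it. It does show that the escaping set of any
counterexample has continuum many unbounded components.

\begin{thebibliography}{MRW25}

\bibitem[BD99]{BD99} I.~N. Baker and P.~Dom\'inguez, \emph{Boundaries of unbounded
Fatou components of entire functions}, Ann. Acad. Sci. Fenn. Math. \textbf{24}
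(1999), 437--464.

\bibitem[BD00]{BD00} I.~N. Baker and P.~Dom\'inguez, \emph{Some connectedness
properties of Julia sets}, Complex Variables Theory Appl. \textbf{41} (2000),
371--389.

\bibitem[Ber93]{Ber} W.~Bergweiler, \emph{Iteration of meromorphic functions},
Bull. Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem[BH99]{BH} W.~Bergweiler and A.~Hinkkanen, \emph{On semiconjugation of
entire functions}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999),
565--574.

\bibitem[BR25]{BR} W.~Bergweiler and L.~Rempe, \emph{The escaping set in
transcendental dynamics}, arXiv:2507.11370.

\bibitem[Ere89]{Ere} A.~E. Eremenko, \emph{On the iteration of entire functions},
Dynamical systems and ergodic theory, Banach Center Publ. \textbf{23}, PWN,
Warsaw, 1989, 339--345.

\bibitem[EL87]{EL} A.~E. Eremenko and M.~Yu. Lyubich, \emph{Examples of entire
functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36}
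(1987), 458--468.

\bibitem[Hay64]{Hay} W.~K. Hayman, \emph{Meromorphic functions}, Clarendon Press,
Oxford, 1964.

\bibitem[Hei57]{Hei} M.~Heins, \emph{Asymptotic spots of entire and meromorphic
functions}, Ann. of Math. (2) \textbf{66} (1957), 430--439.

\bibitem[Her98]{Her} M.~E. Herring, \emph{Mapping properties of Fatou components},
Ann. Acad. Sci. Fenn. Math. \textbf{23} (1998), 263--274.

\bibitem[MRW21]{MRW} D.~Mart\'i-Pete, L.~Rempe and J.~Waterman, \emph{Eremenko's
conjecture, wandering Lakes of Wada, and maverick points}, arXiv:2108.10256.

\bibitem[New51]{New} M.~H.~A. Newman, \emph{Elements of the topology of plane sets
of points}, 2nd ed., Cambridge University Press, 1951.

\bibitem[ORS17]{ORS} J.~W. Osborne, P.~J. Rippon and G.~M. Stallard,
\emph{Connectedness properties of the set where the iterates of an entire function
are unbounded}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1291--1307.

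\bibitem[Ran95]{Ran} T.~Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem[Rem10]{Rem10} L.~Rempe, \emph{The escaping set of the exponential},
Ergodic Theory Dynam. Systems \textbf{30} (2010), 595--599.

\bibitem[Rem24]{Rem24} L.~Rempe, \emph{Spiders' webs in the Eremenko--Lyubich
class}, arXiv:2410.20998.

\bibitem[RS11]{RS11} P.~J. Rippon and G.~M. Stallard, \emph{Boundaries of escaping
Fatou components}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2807--2820.

\bibitem[RS12]{RS12} P.~J. Rippon and G.~M. Stallard, \emph{Fast escaping points
of entire functions}, Proc. London Math. Soc. (3) \textbf{105} (2012), 787--820;
arXiv:1009.5081.

\bibitem[RS18]{RS18} P.~J. Rippon and G.~M. Stallard, \emph{Boundaries of
univalent Baker domains}, J. Anal. Math. \textbf{134} (2018), 801--810;
arXiv:1411.6999.

\bibitem[RS19]{RS19} P.~J. Rippon and G.~M. Stallard, \emph{Eremenko points and
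the structure of the escaping set}, Trans. Amer. Math. Soc. \textbf{372} (2019),
3083--3111; preprint version arXiv:1703.11001.

\end{thebibliography}

\end{document}
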